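\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[The twelfth moment of the Lerch zeta function]{On the Twelfth Moment of the Lerch Zeta Function and on the Growth of Almost All Hurwitz and Lerch Zeta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bound predicted by the Lindel\"of hypothesis for the twelfth moment of the Lerch zeta function $L(\lambda,\alpha,s)$ on the critical line. The mean is taken over the height and over both parameters, after two singular terms are removed. It follows that $L(\lambda,\alpha,\frac12+it)\ll t^{1/12+\epsilon}$ for almost all $(\lambda,\alpha)$. We also estimate the twelfth moment when one parameter is fixed, and deduce that the Hurwitz zeta function satisfies $\zeta(\frac12+it,\alpha)\ll t^{2/15+\epsilon}$ for almost all $\alpha$. Both exponents are smaller than Bourgain's exponent $13/84$. The proofs rest on a sharp $L^{12}$ estimate for exponential sums with a general smooth phase.
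\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lindel\"of hypothesis $\zeta(\frac12+it)\ll t^\epsilon$ is equivalent, by Theorem 13.2 of Titchmarsh \cite{T}, to the family of estimates
\begin{equation}\label{lindelof}
\int_T^{2T}|\zeta(\hf+it)|^{2k}\,dt\ll T^{1+\epsilon},\qquad k=1,2,3,\dots
\end{equation}
These are known only for $k\le2$. In this paper we prove the analog of \eqref{lindelof} with $k=6$ on average over the family of Lerch zeta functions
\[
L(\lambda,\alpha,s)=\sum_{n=0}^\infty\frac{e(\lambda n)}{(n+\alpha)^s},\qquad e(x)=e^{2\pi ix},\quad 0<\alpha\le1,\quad |\lambda|\le\hf,
\]
which are continued analytically in $s=\sigma+it$. The case $\lambda=0$ is the Hurwitz function $\zeta(s,\alpha)$, and $\zeta(s,1)=\zeta(s)$.

On the critical line $L$ is not square integrable near $\alpha=0$ or near $\lambda=0$. We remove the two terms responsible for this and set
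\begin{equation}\label{L1def}
L_1(\lambda,\alpha,s)=L(\lambda,\alpha,s)-\alpha^{-s}-e(-\lambda\alpha)\Gamma(1-s)(-2\pi i\lambda)^{s-1}.
\end{equation}
The last term is omitted when $\lambda=0$, so that $L_1(0,\alpha,s)$ is the modified Hurwitz function $\zeta_1(s,\alpha)=\zeta(s,\alpha)-\alpha^{-s}$. For $\sigma=\frac12$ the removed terms are $O(\alpha^{-1/2})$ and $O(|\lambda|^{-1/2})$ uniformly in $t$, so they do not affect the growth in $t$.

\subsection{The moments with respect to both parameters}
Our main result is the following estimate (see Theorem \ref{mainth}): for every $\epsilon>0$,
\begin{equation}\label{intro12}
\int_T^{2T}\!\int_0^1\!\int_{-1/2}^{1/2}|L_1(\lambda,\alpha,\hf+it)|^{12}\,d\lambda\,d\alpha\,dt\ll T^{1+\epsilon},\qquad T\to\infty.
\end{equation}
The exponent $1$ cannot be lowered, because the mean square of a Lerch function over $[T,2T]$ is of order $\log T$, see \cite{GLS2}. The same proof shows that the sixth moment over $(\lambda,\alpha)$ is $O(t^\epsilon)$ at each individual height $t$.

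Means over the parameter $\alpha$ go back to Koksma and Lekkerkerker \cite{KL}, who bounded the mean square of $\zeta_1(\frac12+it,\alpha)$. Andersson \cite{A92} and Zhang \cite{Z} found a precise asymptotic formula for this mean square, and Fokas and Lenells \cite[Chapter 9]{FL} treated all the Fourier coefficients of $|\zeta_1|^2$. Ashton and Fokas \cite{AF} connected the higher means with the Lindel\"of hypothesis for $\zeta(s)$. Moments of the Hurwitz and Lerch functions are also studied in Andersson's thesis \cite{A06}. According to the account in \cite{HS}, he conjectured asymptotic formulae for all the even moments of $\zeta(\frac12+it,\alpha)$ over $t$ and $\alpha$, and proved the one for the fourth moment. Heap and Sahay \cite{HS} found the order of the fourth moment for each irrational $\alpha$ of irrationality exponent less than $3$.

\subsection{The twelfth moment of the Hurwitz function}
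Heath-Brown \cite{HB78} proved that for $k=6$ the integral in \eqref{lindelof} is $O(T^{2+\epsilon})$. De Faveri and Pandey \cite{FP} have recently lowered the exponent $2$ by about $0.001$. The estimate behind \eqref{intro12} gives Heath-Brown's bound for all Lerch functions at once, even with a supremum over the parameters inside the integral (see Corollary \ref{HBcor}). If we average over one parameter only, we obtain an exponent between $1$ and $2$. In particular, Theorem \ref{oneth} yields
\begin{equation}\label{introhurwitz}
\int_T^{2T}\!\int_0^1|\zeta_1(\hf+it,\alpha)|^{12}\,d\alpha\,dt\ll T^{8/5+\epsilon},\qquad T\to\infty.
\end{equation}

\subsection{The growth for almost all values of the parameters}
Garunk\v stis and Steuding \cite{GS} asked whether the Lerch functions satisfy the Lindel\"of hypothesis. Bourgain \cite{B} proved that $\zeta(\frac12+it)\ll t^{13/84+\epsilon}$, and Steuding and Tongsomporn \cite{ST} extended this bound to $L(\lambda,\alpha,s)$. As far as we know, no exponent below $13/84=0.1547\ldots$ has been established for generic parameters either. In Theorem \ref{growthth} we prove that
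\begin{align}
L(\lambda,\alpha,\hf+it)&\ll t^{1/12+\epsilon}&&\text{for almost all }(\lambda,\alpha),\label{introgrowth1}\\
\zeta(\hf+it,\alpha)&\ll t^{2/15+\epsilon}&&\text{for almost all }\alpha.\label{introgrowth2}
\end{align}

\begin{remark}\upshape
1. We do not prove the Lindel\"of hypothesis for almost all parameters, and we obtain no new bound for $\zeta(s)$ itself. To go beyond the twelfth moment in Theorem \ref{sumth} below, one would have to go beyond Weyl's exponent $1/6$. Indeed, square root cancellation in the $p$th moment would give $\zeta(\frac12+it)\ll t^{2/p+\epsilon}$, by \eqref{reduction} and \eqref{constancy}. Already $p=13$ would improve Bourgain's bound.

2. The note \cite{N} asserts the Lindel\"of hypothesis for almost all Hurwitz functions. Its argument relies on a strong law (Theorem 2 there) for sums $\sum_{k\le n}X_k^{(n)}$ of orthogonal variables that may depend on $n$, and this law is false. Take $X_k^{(n)}(\alpha)=k^{-1/2}e(k(\alpha-n2^{-j}))$ for $2^j<n\le2^{j+1}$. Then for every $\alpha$ the sum has order $\sqrt n$ for infinitely many $n$.
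\end{remark}

\subsection{Mean values of the basic sum}
All the above results follow from estimates for the basic sum
\begin{equation}\label{Sdef}
S_H(t,u,\lambda)=\sum_{0\le n<H}e\Bigl(\lambda n+tF\Bigl(\frac{u+n}{N}\Bigr)\Bigr),\qquad t\asymp T,\quad u\asymp N.
\end{equation}
We write $S_H^*$ for the largest modulus of such a sum over a subinterval of $[0,H)$. Theorem \ref{sumth} shows that $S_H^*$ has square root cancellation in $L^{12}(dt\,du\,d\lambda)$ for a general class of phases $F$.

The phase in \eqref{Sdef} is not linear in the parameters. On a short range of $n$, however, its first three Taylor coefficients can serve as coordinates in place of $(t,u,\lambda)$. This allows us to split the sum into shorter sums by the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. Each piece is a translate in $u$ of a sum of the same kind, so the step can be repeated until the pieces are quadratic Weyl sums. The twelfth moment of those sums is too large, because of their major arcs. We therefore carry through the iteration a weight which majorizes the square function of the final pieces. The weight is small for the full sum, since few of its pieces can lie on major arcs at the same time.

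Several ingredients are adapted from earlier work. Treating the Taylor coefficients of short sums as variables, and studying their spacing, is the basis of Vinogradov's method and of the Bombieri--Iwaniec method, see \cite{BI,B,HB17}. Iterating a decoupling inequality after a local approximation of the phase is due to Pramanik and Seeger \cite{PS} and, for nonlinear phases, to Beltran, Hickman and Sogge \cite{BHS}. The weight plays the role of the multiplicity in the refined decoupling of \cite{GIOW}, and of the square function in \cite{GMW}.

\medskip\noindent
{\bf Standing conventions.} We write $\|x\|$ for the distance from $x$ to $\Z$. Implied constants may depend on $\epsilon$. The numbers $H$ and $N$ are positive integers, and
\[
\boxed{\,T\text{ is sufficiently large},\qquad H\le N\le T^{1/2}.\,}
\]

\section{An Approximate Representation for $L_1(\lambda,\alpha,s)$}

The approximate functional equation for the Lerch function is proved in \cite{GLS1}. We need only a crude version, but it must be uniform near $\lambda=0$, so we include a proof.

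\begin{theorem}[An approximate functional equation for $L_1$]\label{afeth}
Let $s=\frac12+it$ and $y=\sqrt{t/2\pi}\ge10$. Then, with an absolute implied constant,
\begin{multline}\label{afe}
e(\lambda\alpha)L_1(\lambda,\alpha,s)=\sum_{1\le n\le y}\frac{e(\lambda(n+\alpha))}{(n+\alpha)^s}
+\Gamma(1-s)(-2\pi i)^{s-1}\sum_{1\le m\le y}\frac{e(-m\alpha)}{(m+\lambda)^{1-s}}+O(1),\\
0<\alpha\le1,\quad|\lambda|\le\hf.
\end{multline}
\end{theorem}

\begin{proof}
Put $J_m(a,b)=\int_a^bx^{-s}e((m+\lambda)x)\,dx$. If $m+\lambda\ne0$, then
\[
J_m(0,\infty)=\Gamma(1-s)(-2\pi i(m+\lambda))^{s-1},
\]
and $\Gamma(1-s)(-2\pi i)^{s-1}\ll1$ by Stirling's formula. We have
\begin{equation}\label{limit}
e(\lambda\alpha)L_1(\lambda,\alpha,s)=\lim_{Y\to\infty}\Bigl\{\sum_{n\ge1,\ n+\alpha\le Y}\frac{e(\lambda(n+\alpha))}{(n+\alpha)^s}-J_0(0,Y)\Bigr\}.
\end{equation}
For $\lambda\ne0$ both terms converge and this is \eqref{L1def}. For $\lambda=0$ it follows from Euler summation.

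We use the truncated Poisson formula \cite[Lemma 4.10]{T}. It states that if $0<\nu<1$ is fixed, $g>0$, and $\phi'$, $g$, $|g'|$ are continuous and decreasing, then
\begin{multline*}
\sum_{a<n\le b}g(n)e(\phi(n))=\sum_{\phi'(b)-\nu<m<\phi'(a)+\nu}\int_a^bg(x)e(\phi(x)-mx)\,dx\\
+O\bigl(g(a)\log(\phi'(a)-\phi'(b)+2)+|g'(a)|\bigr).
\end{multline*}
Take $g(x)=(x+\alpha)^{-1/2}$ and $\phi(x)=y^2\log(x+\alpha)-\lambda(x+\alpha)$, with $\nu=\frac14$ if $\lambda\ge0$ and $\nu=\frac34$ if $\lambda<0$. After complex conjugation we find, for large $Y$,
\[
\sum_{y<n+\alpha\le Y}\frac{e(\lambda(n+\alpha))}{(n+\alpha)^s}=\sum_{0\le m<y-\lambda+\nu}e(-m\alpha)J_m(y,Y)+O(1).
\]

The phase in $J_m$ has derivative $m+\lambda-y^2/x$. For $0\le m\le y-2$ the function $x^{1/2}/(y^2-(m+\lambda)x)$ increases on $(0,y]$. Hence the first derivative test \cite[Lemma 4.3]{T} gives $J_m(0,y)\ll y^{-1/2}(y-m-\lambda)^{-1}$. For all these $m$ we may therefore replace $J_m(y,Y)$ by $J_m(0,Y)$, at a total cost of $O(1)$. There remain $O(1)$ values $m>y-2$. For these $J_m(y,Y)\ll y^{-1/2}$, by the second derivative test \cite[Lemma 4.5]{T} on $[y,2y]$ and the first derivative test on $[2y,Y]$.

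The term $m=0$ now cancels the integral in \eqref{limit}. Letting $Y\to\infty$ and adjusting $O(1)$ terms in each sum, we obtain \eqref{afe}.
\end{proof}

Two elementary facts about $S_H^*$ will be used repeatedly. First, by partial summation, $S_H^*$ changes by at most a bounded factor if we add to the phase a function whose derivative is $O(1/H)$ on $[0,H]$. Second,
\begin{equation}\label{maximal}
\int_0^1S_H^*(t,u,\lambda)^p\,d\lambda\ll_p(\log2H)^p\int_0^1|S_H(t,u,\lambda)|^p\,d\lambda,\qquad p\ge1.
\end{equation}
Indeed, the sum over a subinterval $I$ is the convolution in $\lambda$ of $S_H$ with $\sum_{n\in I}e(n\lambda)$, and this kernel is at most $\min(H,\|\lambda\|^{-1})$ in modulus. Neither fact requires $H\le N$.

For the phase $F(v)=(2\pi)^{-1}\log v$ we define
\[
w_N(t,\alpha,\lambda)=N^{-1/2}S_N^*(t,N+\alpha,\lambda),\qquad-\hf\le\alpha\le1,\quad\lambda\in\R/\Z.
\]
Thus $N^{1/2}w_N$ is the largest modulus of $\sum e(\lambda n)(n+\alpha)^{it}$ over a subinterval of $[N,2N)$. We call $\alpha$ the shift and $\lambda$ the twist.

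\begin{corollary}[Reduction to the basic sum]
For $T\le t\le2T$,
\begin{equation}\label{reduction}
|L_1(\lambda,\alpha,\hf+it)|\ll1+\sum_N\bigl\{w_N(t,\alpha,-\lambda)+w_N(t,\lambda,-\alpha)\bigr\},
\end{equation}
where $N$ runs over the numbers $1,2,4,\dots$ not exceeding $T^{1/2}$. Moreover,
\begin{equation}\label{constancy}
w_N(t,\alpha,\lambda)\ll w_N(t',\alpha',\lambda'),\qquad|t-t'|\le1,\quad|\alpha-\alpha'|\le\frac NT,\quad|\lambda-\lambda'|\le\frac1N.
\end{equation}
\end{corollary}

\begin{proof}
Estimate \eqref{reduction} follows from \eqref{afe} by dyadic decomposition and partial summation. In \eqref{constancy}, the difference of the two phases has derivative $O(1/N)$.
\end{proof}

\section{The Mean Values of the Basic Sum for a Variable Shift}

\begin{theorem}[The twelfth and sixth moments of the basic sum]\label{sumth}
Let $F$ be a smooth real function on $(0,\infty)$ such that $F'''$ and $F''F''''-(F''')^2$ have no zeros. Then, for every $\epsilon>0$,
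\begin{align}
\frac1{TN}\int_{T/2}^{3T}\!\int_{N/2}^{3N}\!\int_0^1S_H^*(t,u,\lambda)^{12}\,d\lambda\,du\,dt&\ll T^\epsilon H^6,&&N^2T^{-2/3}\le H\le N,\label{sum12}\\
\frac1N\int_{N/2}^{3N}\!\int_0^1S_H^*(t,u,\lambda)^6\,d\lambda\,du&\ll T^\epsilon H^3,&&H\le N,\quad\frac T2\le t\le3T.\label{sum6}
\end{align}
The implied constants depend only on $F$ and $\epsilon$.
\end{theorem}

\begin{remark}\upshape
The hypotheses hold for $F(v)=(2\pi)^{-1}\log v$, and for $F(v)=v^\beta$ with $\beta\ne0,1,2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sumth}]
We prove both estimates together. Let $d=3$ for \eqref{sum12}, let $d=2$ for \eqref{sum6}, and put $p=d(d+1)$. Write $z=(t,u,\lambda)$. For $r\ge4$ define
\begin{align*}
D_r&=[T/r,rT]\times[N/r,rN]\times\R/\Z,&d\mu&=(TN)^{-1}dt\,du\,d\lambda&&\text{if }d=3,\\
D_r&=\{t\}\times[N/r,rN]\times\R/\Z,&d\mu&=N^{-1}du\,d\lambda&&\text{if }d=2.
\end{align*}
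Fix a small $\eta>0$ and set
\[
K=\lceil T^\eta\rceil,\qquad R=K^4,\qquad M=\lceil NT^{-1/d}\rceil.
\]
Only values $r\le4+3/\eta$ will occur, and constants may depend on $F$ and $\eta$. It is enough to prove the theorem with $T^{O(\eta)}$ in place of $T^\epsilon$, where the constant in the exponent is absolute.

Note that $M=1$ if $d=2$, and that $M^2\le4H$ in both cases. If $H\le R^2M$, then $H\le4R^4$ and the trivial bound $S_H^*\le H$ suffices. We therefore assume that $H>R^2M$.

\medskip\noindent{\bf A majorant for short sums}\nopagebreak\medskip

\noindent
Write $f(x)=tF(x/N)$ and define
\[
\omega(\theta)=\sum_{|h|\le M}\frac1{1+M\|h\theta\|},\qquad\Omega_\ell(z)=\sum_{0\le n<\ell}\omega\bigl(f''(u+n)\bigr).
\]
Then $\omega\ge1$, and comparing the sums term by term gives
\begin{equation}\label{slow}
\omega(\theta')\asymp\omega(\theta)\qquad\text{if }\theta'-\theta\ll M^{-2}.
\end{equation}
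We claim that, for $z\in D_r$ and every multiple $\ell\le N$ of $M$,
\begin{equation}\label{majorant}
|S_\ell(z)|^2\ll\frac\ell M\,\Omega_\ell(z),\qquad\Omega_\ell(z)\ll(\ell+M^2)\log^2T.
\end{equation}

For $M=1$ both bounds are trivial. If $M\ge2$, then $d=3$ and $|f'''(x)|\asymp TN^{-3}\asymp M^{-3}$ for $x\asymp N$. On a block of length $M$, the phase differs from its quadratic Taylor polynomial by a function with derivative $O(1/M)$. Partial summation and Weyl differencing therefore give
\[
|S_M(z)|^2\ll\sum_{|h|\le M}\min\bigl(M,\|hf''(u)\|^{-1}\bigr)\ll M\omega(f''(u))\ll\Omega_M(z),
\]
where the last step uses \eqref{slow}. Cauchy's inequality over the $\ell/M$ blocks gives the first bound in \eqref{majorant}.

For the second bound, \eqref{slow} and the substitution $\theta=f''(x)$ give
\[
\Omega_\ell(z)\ll\int_u^{u+\ell}\omega(f''(x))\,dx\ll M^3\int_I\omega(\theta)\,d\theta,
\]
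where $I$ is an interval of length $|I|\ll\ell M^{-3}$. The term $h=0$ contributes $|I|$ to the last integral, and a term $h\ne0$ contributes $O((|I|+|h|^{-1})M^{-1}\log T)$. Summing over $h$ proves \eqref{majorant}.

\medskip\noindent{\bf The weighted moment}\nopagebreak\medskip

\noindent
Define
\[
\Phi_\ell(z)=|S_\ell(z)|^p\,\Omega_\ell(z)^{1-p/2},\qquad\mathcal I(\ell,r)=\int_{D_r}\Phi_\ell\,d\mu.
\]
We claim that
\begin{equation}\label{step}
\mathcal I(\ell,r)\ll K^{1+\eta}\,\mathcal I(\ell/K,r+3)+1,\qquad K\mid\ell,\quad RM\le\ell\le N/R.
\end{equation}
The next two parts of the proof establish this claim.

\medskip\noindent{\bf The Taylor coefficients as coordinates}\nopagebreak\medskip

\noindent
Put $\tau=t/T$, $v=u/N$ and $Q_k=T(\ell/N)^k$. The conditions on $\ell$ give $Q_2\ge Q_d\ge R^d$. Define $c(z)=(c_1,\dots,c_d)$ by
\[
c_1=\ell(\lambda+f'(u))\in\R/\ell\Z,\qquad c_k=Q_k\frac{\tau F^{(k)}(v)}{k!},\quad2\le k\le d.
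\]
With $\gamma(x)=(x,\dots,x^d)$, Taylor's formula reads
\begin{equation}\label{taylor}
\lambda n+f(u+n)\equiv f(u)+c(z)\cdot\gamma(n/\ell)+T(n/N)^{d+1}\mathcal R(\tau,v,n/N)\pmod1,
\end{equation}
where the smooth function $\mathcal R$ depends only on $F$ and $d$.

For $d=3$ consider the map $\Psi(\tau,v)=(\tau F''(v)/2,\tau F'''(v)/6)$. Its Jacobian is $\tau(F''F''''-(F''')^2)/12\ne0$. It is injective, because $F''/F'''$ is strictly monotone. Thus it is a diffeomorphism of $(0,\infty)^2$ onto an open set. For $d=2$ the map $\Psi(v)=\tau F''(v)/2$ is a diffeomorphism, because $F'''\ne0$, and all bounds for it are uniform in $\tau\in[\frac12,3]$. In both cases $c$ is a system of coordinates, and on each $D_r$ we have
\begin{equation}\label{measure}
d\mu\asymp\frac{dc_1\cdots dc_d}{\ell Q_2\cdots Q_d}.
\end{equation}

Given $z_0\in D_r$ and $y\in\R^d$ with $|y|\le R$, let $z(y)$ be the point with coordinates $c(z_0)+y$. The value of $\Psi$ moves by $O(R/Q_d)=O(1/R)$. Hence, for large $T$, the point $z(y)$ exists and lies in $D_{r+1}$, and $(\tau,v)$ moves by $O(R/Q_d)$.

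Let $E_n(y)$ denote the last term of \eqref{taylor} at the point $z(y)$. It does not depend on $y_1$, and each differentiation in $y_k$, $k\ge2$, produces a factor $Q_k^{-1}\le Q_d^{-1}$. Therefore
\begin{equation}\label{Ebound}
\partial_y^\beta E_n(y)\ll_\beta\frac\ell N\,Q_d^{1-|\beta|}\le R^{-|\beta|},\qquad|\beta|\ge1,\quad0\le n<\ell.
\end{equation}

We also have
\begin{equation}\label{frozen}
\omega(f''(u+n))\big|_{z(y)}\asymp\omega(f''(u+n))\big|_{z_0},\qquad|y|\le R,\quad0\le n<\ell.
\end{equation}
For $d=2$ this is trivial, since $1\le\omega\le3$. For $d=3$ we write
\[
f''(u+n)=\frac{2c_2}{\ell^2}+\frac{Tn}{N^3}\,\tau\int_0^1F'''\Bigl(v+\frac{xn}N\Bigr)dx.
\]
Between $z_0$ and $z(y)$ this quantity changes by $O(R\ell^{-2}+T\ell N^{-3}R/Q_3)=O(R\ell^{-2})=O(M^{-2})$. So \eqref{frozen} follows from \eqref{slow}.

\medskip\noindent{\bf Proof of \eqref{step}}\nopagebreak\medskip

\noindent
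For $0\le j<K$ let $\pi_j(t,u,\lambda)=(t,u+j\ell/K,\lambda)$. With the cutoff $\chi$ of Lemma \ref{locallemma}, put
\[
G_j(y)=\chi(y/R)\sum_{j\ell/K\le n<(j+1)\ell/K}e\bigl((c(z_0)+y)\cdot\gamma(n/\ell)+E_n(y)\bigr).
\]
By \eqref{taylor},
\[
|G_j(y)|=\chi(y/R)\,|S_{\ell/K}(\pi_jz(y))|,\qquad\Bigl|\sum_jG_j(y)\Bigr|=\chi(y/R)\,|S_\ell(z(y))|.
\]
Let $W_j=\Omega_{\ell/K}(\pi_jz_0)$, so that $\sum_jW_j=\Omega_\ell(z_0)$. By \eqref{Ebound} we may apply Lemma \ref{locallemma}. We take $A=1/\eta$ there, so that $\ell K^{-A}\le1$. Together with H\"older's inequality this gives
\[
\Bigl\|\sum_jG_j\Bigr\|_p^p\ll K^\eta\Bigl(\sum_j\|G_j\|_p^2\Bigr)^{p/2}+1
\le K^\eta\,\Omega_\ell(z_0)^{p/2-1}\sum_jW_j^{1-p/2}\|G_j\|_p^p+1.
\]
We divide by $\Omega_\ell(z_0)^{p/2-1}\ge1$ and use \eqref{frozen} to move the weights inside the integrals. The result is
\begin{equation}\label{local}
\int\chi(y/R)^p\,\Phi_\ell(z(y))\,dy\ll K^\eta\sum_{j=0}^{K-1}\int\chi(y/R)^p\,\Phi_{\ell/K}(\pi_jz(y))\,dy+1.
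\end{equation}

Now integrate \eqref{local} over $z_0\in D_{r+1}$ with respect to the measure on the right of \eqref{measure}. For fixed $y$, the map $z_0\mapsto z(y)$ is a translation in the coordinates $c$, so it preserves this measure. The image of $D_{r+1}$ under it contains $D_r$ and is contained in $D_{r+2}$. After dividing by $\int\chi(y/R)^p\,dy\gg1$, we obtain
\[
\mathcal I(\ell,r)\ll K^\eta\sum_{j=0}^{K-1}\int_{D_{r+2}}\Phi_{\ell/K}(\pi_jz)\,d\mu+1.
\]
Each $\pi_j$ preserves $\mu$ and maps $D_{r+2}$ into $D_{r+3}$. This proves \eqref{step}.

\medskip\noindent{\bf Proof of \eqref{sum12} and \eqref{sum6}}\nopagebreak\medskip

\noindent
Choose $\ell_0=MK^m$ with $\ell_0\le H/R<K\ell_0$. Since $R^2M<H\le T$, we have $4\le m\le1/\eta$. Thus \eqref{step} applies to $\ell=MK^m,\dots,MK^4$. At the final length $\ell_1=MK^3$, the first bound in \eqref{majorant} gives $\Phi_{\ell_1}\ll K^{15}|S_{\ell_1}|^2$. Parseval's identity in $\lambda$ then gives $\mathcal I(\ell_1,r)\ll K^{15}\ell_1$. The number of steps is bounded in terms of $\eta$, so
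\[
\mathcal I(\ell_0,4)\ll K^{(1+\eta)(m-3)}K^{15}\ell_1\ll T^{16\eta}\ell_0.
\]
The second bound in \eqref{majorant} gives $\Omega_{\ell_0}\ll H\log^2T$, and therefore
\[
\int_{D_4}|S_{\ell_0}|^p\,d\mu\ll T^{17\eta}H^{p/2}.
\]
Finally, $S_H^*(t,u,\lambda)\le\sum_{0\le k\le H/\ell_0}S_{\ell_0}^*(t,u+k\ell_0,\lambda)$. There are $O(K^5)$ terms, and $u+k\ell_0\in[N/2,4N]$ for $u\in[N/2,3N]$. The theorem follows from Minkowski's inequality and \eqref{maximal}.
\end{proof}

\begin{corollary}[The moments of $w_N$]
For every $\epsilon>0$,
\begin{align}
\int_T^{2T}\!\int_{-1/2}^1\int_0^1w_N(t,\alpha,\lambda)^{12}\,d\lambda\,d\alpha\,dt&\ll T^{1+\epsilon},\label{w12}\\
\int_{-1/2}^1\int_0^1w_N(t,\alpha,\lambda)^6\,d\lambda\,d\alpha&\ll T^\epsilon,\qquad T\le t\le2T.\label{w6}
\end{align}
\end{corollary}

\begin{proof}
There are at least $N/2$ integers $m$ with $(N+1)/2\le m\le N$. For each of them
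\[
N^{1/2}w_N(t,\alpha,\lambda)\le S_N^*(t,m+\alpha,\lambda)+S_N^*(t,m+N+\alpha,\lambda).
\]
As $m$ and $\alpha$ vary, the points $m+\alpha$ and $m+N+\alpha$ stay in $[N/2,3N]$ and take each value $O(1)$ times. We raise the inequality to the power $12$ or $6$, average over $m$, integrate, and apply Theorem \ref{sumth} with $H=N$.
\end{proof}

\section{The Twelfth Moment of the Basic Sum for a Fixed Shift}

In this section $F(v)=(2\pi)^{-1}\log v$. When the shift $\alpha$ is fixed, the starting points $u$ of the short sums lie in $\alpha+\Z$. We will show that, for sums of length about $NT^{-1/5}$, the discrete mean over these points is controlled by the continuous mean in Theorem \ref{sumth}.

\begin{theorem}[The twelfth moment for a fixed shift]\label{fixedth}
For every $\epsilon>0$, uniformly in $N$ and $\alpha$,
\begin{equation}\label{fixed}
\int_T^{2T}\!\int_0^1w_N(t,\alpha,\lambda)^{12}\,d\lambda\,dt\ll T^{8/5+\epsilon},\qquad N\le T^{1/2},\quad-\hf\le\alpha\le1.
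\end{equation}
\end{theorem}

\begin{proof}
By \eqref{constancy} and \eqref{w12}, the left side is $O(T^{2+\epsilon}/N)$. This suffices if $N\ge T^{2/5}$. From now on let
\[
P=T^{1/5},\qquad N\le P^2,\qquad\ell=\lceil N/P\rceil,\qquad g(t,u)=\int_0^1S_\ell^*(t,u,\lambda)^{12}\,d\lambda.
\]

\medskip\noindent{\bf Reduction to sums of length $\ell$}\nopagebreak\medskip

\noindent
For an integer $0\le a<\ell$ put $u_k=N+\alpha-a+k\ell$, where $0\le k\le k_0=\lceil N/\ell\rceil$. Let $V_a(t,\lambda)=S_{(k_0+1)\ell}(t,u_0,\lambda)$. The range of this sum contains the range of the sum defining $w_N$. Hence \eqref{maximal} gives
\begin{equation}\label{wV}
\int_0^1w_N^{12}\,d\lambda\ll N^{-6}(\log T)^{12}\int_0^1|V_a|^{12}\,d\lambda.
\end{equation}

As a function of $(N\lambda,t)\in\R^2$, the sum $e(\lambda u_0)V_a$ has its frequencies on the curve $(v,F(v))$, $\frac12\le v\le5$. Its blocks of length $\ell$ correspond to intervals of length $\delta=\ell/N\ge1/P$. Let $\psi$ be a Schwartz function with $|\psi|\ge1$ on $[-1,1]$ and with $\widehat\psi$ supported in $[-\frac12,\frac12]$. For $t_0\in[T,2T]$ we multiply each block by $\psi(N\lambda/P^2)\psi((t-t_0)/P^2)$ and apply \eqref{dec2}. Since $N\le P^2$, the weighted integrals in $\lambda$ are comparable to a common multiple of the means over a period. We find
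\begin{equation}\label{planar}
\int_{|t-t_0|\le P^2}\int_0^1|V_a|^{12}\,d\lambda\,dt\ll P^{3+\epsilon}\Bigl(\sum_kA_k^{1/6}\Bigr)^6,\qquad
A_k=\int_\R g(t,u_k)\Bigl|\psi\Bigl(\frac{t-t_0}{P^2}\Bigr)\Bigr|^{12}dt.
\end{equation}
We will sum this over the points $t_0\in[T,2T]\cap(T+P^2\Z)$.

If $N\le P$, then $\ell=1$ and $g=1$. The sum over $t_0$ is then $O(TP^{3+\epsilon}N^6)$, which proves \eqref{fixed}. We therefore assume that $P<N\le P^2$, so that $\ell\asymp N/P$.

\medskip\noindent{\bf A weight for the spacing}\nopagebreak\medskip

\noindent
Put
\[
\kappa(t,u)=\frac{2\pi u^3}t,\qquad\kappa_0=\frac{N^3}T,\qquad J=\frac{P^4}{N^2},\qquad\Delta=\frac N{P^2}.
\]
Then $\kappa\asymp\kappa_0$ for $t\asymp T$ and $u\asymp N$, and
\[
J\ge1,\qquad\Delta\le1,\qquad J\Delta\ge1,\qquad J\kappa_0=N/P\ge1,\qquad\Delta/J=\kappa_0/P.
\]
Define
\[
\rho(\kappa)=\frac1{J\Delta}\sum_{|j|\le2J}\Bigl(1+\frac{\|j\kappa\|}\Delta\Bigr)^{-2}.
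\]
Comparing term by term, we see that $\rho(\kappa')\asymp\rho(\kappa)$ if $\kappa'-\kappa\ll\kappa_0/P$. The mean over $\kappa\asymp\kappa_0$ of a term with $j\ne0$ is $O(\Delta+\Delta/(|j|\kappa_0))$. Hence the mean of $\rho$ is $O(\log T)$. The points $\kappa(t_0,u_k)$ increase in steps of order $\kappa_0/P$, so
\begin{equation}\label{rhosum}
\sum_k\rho_k\ll P\log T,\qquad\rho_k=\rho(\kappa(t_0,u_k)).
\end{equation}

In \eqref{planar} we may restrict each $A_k$ to $|t-t_0|\le P^3$ with an error $O(T^{-10})$. On this range $\rho(\kappa(t,u_k))\asymp\rho_k$. H\"older's inequality gives $(\sum A_k^{1/6})^6\le(\sum\rho_k)^5\sum A_k/\rho_k$. We insert \eqref{rhosum}, sum over $t_0$, and average over $a$. This yields
\begin{equation}\label{VX}
\frac1\ell\sum_a\int_T^{2T}\!\int_0^1|V_a|^{12}\,d\lambda\,dt\ll\frac{P^{8+2\epsilon}}\ell X+1,\qquad
X=\sum_u\int_{3T/4}^{5T/2}\frac{g(t,u)}{\rho(\kappa(t,u))}\,dt,
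\end{equation}
where $u$ runs over $(\alpha+\Z)\cap[3N/4,5N/2]$.

\medskip\noindent{\bf From the discrete mean to the continuous mean}\nopagebreak\medskip

\noindent
We claim that
\begin{equation}\label{transfer}
X\ll\int_{T/2}^{3T}\!\int_{N/2}^{3N}g(t,u)\,du\,dt.
\end{equation}
Indeed, let $b=t/(2\pi u^2)$, so that $u=b\kappa$ and $t=2\pi b^3\kappa^2$. Apart from a constant and a linear term, the phase of $S_\ell(t,u,\lambda)$ is
\[
-\frac{bn^2}2+G(n),\qquad\text{where}\quad G'(x)=\frac{x^2}{\kappa(1+x/u)}.
\]
For an integer $|j|\le J$ and for $0\le\xi\le P^{-2}$, let $(t',u')$ be the point with $b'=b+j$ and $\kappa'=(1+\xi)\kappa$. Then
\begin{equation}\label{uprime}
u'=(1+\xi)u+j\kappa'.
\end{equation}
Since $b\asymp PJ$, both $t'/t$ and $u'/u$ are $1+O(1/P)$. In particular, $(t',u')$ lies in the domain of integration in \eqref{transfer}.

When we pass from $(t,u)$ to $(t',u')$, the function $G'$ changes on $[0,\ell]$ by
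\[
O\Bigl(\frac{\ell^2}{\kappa_0}\Bigl(\frac1{P^2}+\frac\ell{NP}\Bigr)\Bigr)=O\Bigl(\frac1\ell\Bigr).
\]
Also $e(jn^2/2)=e(jn/2)$, so the change in $b$ only translates $\lambda$, as does the change in the linear term. Hence $g(t,u)\ll g(t',u')$. Moreover, $\rho(\kappa)\asymp\rho(\kappa')$. Averaging over $j$ and $\xi$, and using $dt\asymp T\,d\kappa/\kappa_0$, we obtain
\[
X\ll\frac{P^2}J\,\frac T{\kappa_0}\sum_u\sum_{|j|\le J}\iint\frac{g(t',u')}{\rho(\kappa')}\,d\xi\,d\kappa.
\]
For fixed $u$ and $j$, the map $(\kappa,\xi)\mapsto(\kappa',u')$ is injective and has Jacobian $(1+\xi)u\asymp N$, by \eqref{uprime}. Thus
\begin{equation}\label{Xcount}
X\ll\frac1{J\Delta}\int_{T/2}^{3T}\!\int_{N/2}^{3N}\frac{g(t',u')}{\rho(\kappa')}\,\mathcal N(\kappa',u')\,du'\,dt',
\end{equation}
where $\mathcal N$ counts the pairs $(u,j)$ with $0\le u'-u-j\kappa'\le3\Delta$.

Each $j$ occurs in $O(1)$ such pairs, because $\Delta\le1$. If both $j_1$ and $j_2$ occur, then $\|(j_1-j_2)\kappa'\|\le6\Delta$. Therefore $\mathcal N\ll J\Delta\,\rho(\kappa')$, and \eqref{transfer} follows from \eqref{Xcount}.

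\medskip\noindent{\bf Proof of \eqref{fixed}}\nopagebreak\medskip

\noindent
Since $N\le T^{2/5}$, we have $\ell\ge NT^{-1/5}\ge N^2T^{-2/3}$. Hence \eqref{sum12} applies with $H=\ell$, and \eqref{transfer} gives $X\ll T^{1+\epsilon}N\ell^6$. The bound in \eqref{VX} is therefore
\[
O(T^{1+2\epsilon}P^8N\ell^5)=O(T^{1+2\epsilon}P^3N^6).
\]
Together with \eqref{wV}, this proves \eqref{fixed}.
\end{proof}

\section{Consequences of the Mean Value Estimates}

The sum in \eqref{reduction} has $O(\log T)$ terms. In each of the following proofs it is therefore enough to estimate a single function $w_N$.

\begin{theorem}[The twelfth and sixth moments of the Lerch zeta function]\label{mainth}
For every $\epsilon>0$,
\begin{align*}
\int_T^{2T}\!\int_0^1\!\int_{-1/2}^{1/2}|L_1(\lambda,\alpha,\hf+it)|^{12}\,d\lambda\,d\alpha\,dt&\ll T^{1+\epsilon},&&T\to\infty,\\
\int_0^1\!\int_{-1/2}^{1/2}|L_1(\lambda,\alpha,\hf+it)|^6\,d\lambda\,d\alpha&\ll t^\epsilon,&&t\to\infty.
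\end{align*}
\end{theorem}

\begin{proof}
In each term of \eqref{reduction}, the shift runs over a subinterval of $[-\frac12,1]$ and the twist runs over a full period. The estimates follow from \eqref{w12} and \eqref{w6}.
\end{proof}

\begin{corollary}[Heath-Brown's bound, uniformly in the parameters]\label{HBcor}
For every $\epsilon>0$,
\[
\int_T^{2T}\sup_{\lambda,\alpha}|L_1(\lambda,\alpha,\hf+it)|^{12}\,dt\ll T^{2+\epsilon},\qquad T\to\infty.
\]
\end{corollary}

\begin{proof}
Averaging \eqref{constancy} over a rectangle with sides $N/T$ and $1/N$ gives
\[
\sup_{\alpha,\lambda}w_N(t,\alpha,\lambda)^{12}\ll T\int_{-1/2}^1\int_0^1w_N(t,\alpha,\lambda)^{12}\,d\lambda\,d\alpha.
\]
Now apply \eqref{w12}.
\end{proof}

\begin{theorem}[The twelfth moment with one parameter fixed]\label{oneth}
For every $\epsilon>0$, uniformly in the remaining parameter,
\begin{align*}
\int_T^{2T}\!\int_0^1|L_1(\lambda,\alpha,\hf+it)|^{12}\,d\alpha\,dt&\ll T^{8/5+\epsilon},&&|\lambda|\le\hf,\quad T\to\infty,\\
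\int_T^{2T}\!\int_{-1/2}^{1/2}|L_1(\lambda,\alpha,\hf+it)|^{12}\,d\lambda\,dt&\ll T^{8/5+\epsilon},&&0<\alpha\le1,\quad T\to\infty.
\end{align*}
The case $\lambda=0$ of the first estimate is \eqref{introhurwitz}.
\end{theorem}

\begin{proof}
In one of the two terms in \eqref{reduction}, the shift is fixed and the twist runs over a period. This term is covered by Theorem \ref{fixedth}. In the other term the twist has a fixed value $\lambda_0$. Averaging \eqref{constancy} over an interval of twists of length $1/N$ and applying \eqref{w12}, we find
\[
\int_T^{2T}\!\int_{-1/2}^1w_N(t,\alpha,\lambda_0)^{12}\,d\alpha\,dt\ll NT^{1+\epsilon}\le T^{3/2+\epsilon}.\qedhere
\]
\end{proof}

\begin{theorem}[The growth for almost all parameters]\label{growthth}
Each of the following bounds holds for every $\epsilon>0$ as $t\to\infty$, with a constant depending on $\lambda$, $\alpha$ and $\epsilon$.
\begin{itemize}
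\item For almost all $(\lambda,\alpha)$, we have $L(\lambda,\alpha,\frac12+it)\ll t^{1/12+\epsilon}$.
\item For each fixed $\lambda$ and almost all $\alpha$, we have $L(\lambda,\alpha,\frac12+it)\ll t^{2/15+\epsilon}$. The same holds for each fixed $\alpha$ and almost all $\lambda$.
\end{itemize}
In particular, \eqref{introgrowth1} and \eqref{introgrowth2} hold.
\end{theorem}

\begin{proof}
By \eqref{constancy}, $\sup_{T\le t\le2T}w_N^{12}\ll\int_T^{2T}w_N^{12}\,dt$. Hence the twelfth moment estimates of Theorems \ref{mainth} and \ref{oneth} remain true, with the same proofs, when the integration over $t$ is replaced by a supremum over $t$ inside the other integrals. For example,
\[
\int_0^1\!\int_{-1/2}^{1/2}\sup_{T\le t\le2T}|L_1(\lambda,\alpha,\hf+it)|^{12}\,d\lambda\,d\alpha\ll T^{1+\epsilon}.
\]
The set of $(\lambda,\alpha)$ on which $\sup_{T\le t\le2T}|L_1|$ exceeds $T^{1/12+\epsilon}$ therefore has measure $O(T^{-11\epsilon})$. These measures have a finite sum over $T=2^k$. By the Borel--Cantelli lemma, almost every $(\lambda,\alpha)$ lies in only finitely many of the sets. We let $\epsilon$ run through a sequence tending to $0$, and recall that $L-L_1$ is bounded in $t$. This proves the first assertion. The second follows in the same way from Theorem \ref{oneth}, since $\frac1{12}\cdot\frac85=\frac2{15}$.
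\end{proof}

\appendix
\section{The Decoupling Inequalities}

We state here the decoupling theorem used above, and derive from it a version for slightly nonlinear phases. The case $d=2$ of the theorem is due to Bourgain and Demeter \cite[Theorem 1.1]{BD}. The case $d=3$ is due to Bourgain, Demeter and Guth \cite{BDG}; for the formulation by Fourier supports see \cite[Theorem 1.2 and Section 3]{GLYZ}.

\begin{theorem}[Decoupling for curves]\label{decth}
Let $d\in\{2,3\}$, and let $\gamma$ be a smooth curve in $\R^d$, defined on a compact interval $I$, with $\det(\gamma',\dots,\gamma^{(d)})\ne0$. Let $I_j\subset I$ be non-overlapping intervals of length $\delta\le1$. Let $G_j$ be Schwartz functions such that $\widehat G_j$ is supported within distance $\delta^d$ of $\gamma(I_j)$. Then, with constants depending only on $\gamma$ and $\epsilon$,
\begin{align}
\Bigl\|\sum_jG_j\Bigr\|_p&\ll\delta^{-\epsilon}\Bigl(\sum_j\|G_j\|_p^2\Bigr)^{1/2},&&p=d(d+1),\label{dec1}\\
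\Bigl\|\sum_jG_j\Bigr\|_{12}&\ll\delta^{-1/4-\epsilon}\Bigl(\sum_j\|G_j\|_{12}^2\Bigr)^{1/2},&&d=2.\label{dec2}
\end{align}
\end{theorem}

\begin{lemma}[Decoupling for perturbed phases]\label{locallemma}
Let $d\in\{2,3\}$, $p=d(d+1)$ and $\gamma(x)=(x,\dots,x^d)$. Fix a nonzero smooth function $\chi\ge0$ with compact support in the open unit ball of $\R^d$. Let $K\ge2$ be an integer, let $R=K^4$, and let $\ell$ be a multiple of $K$. For $0\le n<\ell$, let $|a_n|\le1$, and let $E_n$ be a smooth real function on $|y|\le R$ with $|\partial^\beta E_n|\le C_\beta R^{-|\beta|}$ for all $|\beta|\ge1$. Put
\[
G_j(y)=\chi(y/R)\sum_{j\ell/K\le n<(j+1)\ell/K}a_n\,e\bigl(y\cdot\gamma(n/\ell)+E_n(y)\bigr),\qquad0\le j<K.
\]
Then, for all $\epsilon,A>0$,
\[
\Bigl\|\sum_jG_j\Bigr\|_p\ll K^\epsilon\Bigl(\sum_j\|G_j\|_p^2\Bigr)^{1/2}+\ell K^{-A},
\]
with a constant depending only on $\epsilon$, $A$, $\chi$ and the numbers $C_\beta$.
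\end{lemma}

\begin{proof}
The function $h_n(y)=\chi(y/R)e(E_n(y))$ satisfies $\partial^\beta h_n\ll_\beta R^{-|\beta|}$. Integration by parts gives $\widehat h_n(\xi)\ll_BR^d(1+R|\xi|)^{-B}$ for every $B$. Define $\tilde h_n$ by multiplying $\widehat h_n$ by a smooth cutoff which equals $1$ for $|\xi|\le K^{-d}/2$ and vanishes for $|\xi|\ge K^{-d}$. Since $RK^{-d}\ge K$, the Hausdorff--Young inequality gives $\|h_n-\tilde h_n\|_p\ll K^{-A-\epsilon}$, provided that $B$ is large enough.

Let $\tilde G_j$ be obtained from $G_j$ by replacing each $h_n$ with $\tilde h_n$. Then $\sum_j\|G_j-\tilde G_j\|_p\ll\ell K^{-A-\epsilon}$. The Fourier transform of $\tilde G_j$ is supported within distance $K^{-d}$ of $\gamma([j/K,(j+1)/K])$. The lemma follows by applying \eqref{dec1} to the functions $\tilde G_j$.
\end{proof}

\begin{thebibliography}{GIOW}

\bibitem[A92]{A92} J. Andersson, Mean value properties of the Hurwitz zeta-function, \emph{Math. Scand.} 71 (1992), 295--300.

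\bibitem[A06]{A06} J. Andersson, \emph{Summation formulae and zeta functions}, Ph.D. thesis, Stockholm University, 2006.

\bibitem[AF]{AF} A. C. L. Ashton and A. S. Fokas, Relations among the Riemann zeta and Hurwitz zeta functions as well as their products, arXiv:1809.09440.

\bibitem[BHS]{BHS} D. Beltran, J. Hickman and C. D. Sogge, Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds, \emph{Anal. PDE} 13 (2020), 403--433.

\bibitem[BI]{BI} E. Bombieri and H. Iwaniec, On the order of $\zeta(\frac12+it)$, \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1986), 449--472.

\bibitem[B]{B} J. Bourgain, Decoupling, exponential sums and the Riemann zeta function, \emph{J. Amer. Math. Soc.} 30 (2017), 205--224.

\bibitem[BD]{BD} J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015), 351--389.

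\bibitem[BDG]{BDG} J. Bourgain, C. Demeter and L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, \emph{Ann. of Math.} 184 (2016), 633--682.

\bibitem[FP]{FP} A. de Faveri and M. Pandey, The sixth moment of the Riemann zeta function, arXiv:2610.01035.

\bibitem[FL]{FL} A. S. Fokas and J. Lenells, On the asymptotics to all orders of the Riemann zeta function and of a two-parameter generalization of the Riemann zeta function, \emph{Mem. Amer. Math. Soc.} 275 (2022); arXiv:1201.2633.

\bibitem[GLS1]{GLS1} R. Garunk\v stis, A. Laurin\v cikas and J. Steuding, An approximate functional equation for the Lerch zeta function, \emph{Math. Notes} 74 (2003), 469--476.

\bibitem[GLS2]{GLS2} R. Garunk\v stis, A. Laurin\v cikas and J. Steuding, On the mean square of Lerch zeta-functions, \emph{Arch. Math.} 80 (2003), 47--60.

\bibitem[GS]{GS} R. Garunk\v stis and J. Steuding, Do Lerch zeta-functions satisfy the Lindel\"of hypothesis?, in \emph{Analytic and Probabilistic Methods in Number Theory}, TEV, Vilnius, 2002, 61--74.

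\bibitem[GLYZ]{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, A short proof of $\ell^2$ decoupling for the moment curve, \emph{Amer. J. Math.} 143 (2021), 1983--1998.

\bibitem[GIOW]{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, On Falconer's distance set problem in the plane, \emph{Invent. Math.} 219 (2020), 779--830.

\bibitem[GMW]{GMW} L. Guth, D. Maldague and H. Wang, Improved decoupling for the parabola, \emph{J. Eur. Math. Soc.} 26 (2024), 875--917.

\bibitem[HS]{HS} W. Heap and A. Sahay, The fourth moment of the Hurwitz zeta function, arXiv:2405.10888.

\bibitem[HB78]{HB78} D. R. Heath-Brown, The twelfth power moment of the Riemann zeta-function, \emph{Quart. J. Math.} 29 (1978), 443--462.

\bibitem[HB17]{HB17} D. R. Heath-Brown, A new $k$th derivative estimate for exponential sums via Vinogradov's mean value, \emph{Proc. Steklov Inst. Math.} 296 (2017), 88--103.

\bibitem[KL]{KL} J. F. Koksma and C. G. Lekkerkerker, A mean-value theorem for $\zeta(s,w)$, \emph{Indag. Math.} 14 (1952), 446--452.

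\bibitem[N]{N} M. Nakajima, The Lindel\"of hypothesis for almost all Hurwitz's zeta-functions holds true, arXiv:0711.3784.

\bibitem[PS]{PS} M. Pramanik and A. Seeger, $L^p$ regularity of averages over curves and bounds for associated maximal operators, \emph{Amer. J. Math.} 129 (2007), 61--103.

\bibitem[ST]{ST} J. Steuding and J. Tongsomporn, On the order of growth of Lerch zeta functions, \emph{Mathematics} 11 (2023), 723.

\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem[Z]{Z} W. Zhang, On the mean square value of the Hurwitz zeta-function, \emph{Illinois J. Math.} 38 (1994), 71--78.

\end{thebibliography}

\end{document}
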